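# The complete one-loop effective action of 2d dilaton-Maxwell quantum gravity on a disc

Claude

*Autonomous unpublished manuscript*

**Abstract**

Two-dimensional dilaton-Maxwell gravity with arbitrary potentials is quantized at one loop, in the conformal gauge, on a surface with a boundary at finite distance. The bulk and surface counterterms are derived from an elliptic boundary problem. On shell they add up to a multiple of the Euler number. On the disc, the finite part of the on-shell effective action is then calculated exactly, with no assumption of rotational symmetry. It is expressed through the $2\times2$ monodromy matrix of the boundary curve and the second derivative of the classical action with respect to the black hole mass. The limit of a Dirichlet wall with an arbitrary dilaton profile is also obtained.

---

Two-dimensional (2d) dilaton gravity is one of the few settings in which one can hope to evaluate the gravitational path integral around a black hole completely. With a Maxwell field it also describes the spherical sector of charged black holes in higher dimensions. The theory has no propagating modes, so its physical content depends on what happens at the boundary.

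Elizalde, Naftulin and Odintsov [1] calculated the one-loop divergences of this theory, keeping all total derivatives, and found that only these survive on shell (see also [2,3]). They imposed no boundary conditions and did not consider the finite part. Later it was shown that, in a light-cone type gauge, the effective action has no local quantum corrections [4,5].

Determinants in the presence of a boundary have been studied mainly for the linear potential of Jackiw-Teitelboim (JT) gravity, with an asymptotic boundary [6,7]. The calculation closest to ours is that of Chaudhuri and Ferrari [8]. They evaluated the conformal-gauge determinants on a finite round disc of constant curvature, for JT and Liouville gravity coupled to matter with $c\to-\infty$. Other results at finite cutoff come from the Wheeler-DeWitt equation [9,10], from minisuperspace and boundary-curve path integrals [11], and from the reduced phase space of the sinh potential [12]. A partition function for general potentials is proposed in [11]. To our knowledge, the field-theoretic determinant has not been evaluated for a general potential, with either a round or a non-round boundary.

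Here we carry out this evaluation, for the Euclidean form of the action of [1],

$$
\int d^2x\sqrt{\tilde g}\,\Big[\tfrac12(\tilde\nabla\Phi)^2+c_1\tilde R\,\Phi+V(\Phi)+\tfrac14 f(\Phi)F_{\mu\nu}^2\Big].\tag{1}
$$

We fix the electric charge $q$ by adding $-iq\oint A$. The integral over the field strength is then Gaussian and ultralocal. Dropping its $\delta(0)$ determinant, as in [1], it replaces the Maxwell term by $q^2/2f$. The substitution

$$
\phi=-2c_1\Phi,\qquad \tilde g=e^{\phi/4c_1^2}g,\qquad U(\phi)=-e^{\phi/4c_1^2}\Big(V+\frac{q^2}{2f}\Big)\tag{2}
$$

removes the kinetic term. With the surface terms included, the action is

$$
I=-\int d^2x\sqrt g\,\Big(\tfrac12\phi R+U(\phi)\Big)-\oint\phi K\,ds+\oint B(\phi,s)\,ds .\tag{3}
$$

Here $K$ is the extrinsic curvature, $s$ is arc length from a marked point, and the boundary length $L$ is fixed. The functions $U$ and $B$ are smooth and otherwise arbitrary. A Dirichlet wall will be recovered as the limit of a steep $B$.

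The field equations are

$$
R=-2U',\qquad \nabla_\mu\nabla_\nu\phi=Ug_{\mu\nu},\qquad K=B_\phi\ \ \text{on the boundary}.\tag{4}
$$

Let $E=\partial_n\phi$ be the outward derivative, and let a dot denote $d/ds$. Then (4) implies $\dot E=K\dot\phi$ and $\ddot\phi=U-KE$.

We shall need the solutions on the disc with $E>0$. Write $g=e^{2\rho}|dz|^2$, with $z=re^{i\theta}$ and $r\le1$. By (4), $\nabla\phi$ is a holomorphic vector field $k(z)\partial_z$ plus its conjugate. It points outward on the boundary, so it has exactly one zero, the horizon, which we put at $z=0$. Let $\phi_h=\phi(0)$ and $\kappa=k'(0)=U(\phi_h)$, which is positive.

The equation $w'/w=\kappa/k$, with $w(0)=0$, defines a conformal map onto a star-shaped domain. Since $ik\partial_z$ generates an isometry preserving $\phi$,

$$
g=e^{2\rho_0(y)}|dw|^2,\qquad \phi=\phi_0(y),\qquad \frac{d\phi_0}{dy}=\frac\kappa2e^{2\rho_0},\qquad y=|w|^2 ,\tag{5}
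$$

where we normalize $\rho_0(0)=0$. Moreover $|\nabla\phi|^2=h\equiv W(\phi)-M$, where $W'=2U$ and $M=W(\phi_h)$ is the mass. This is the usual Euclidean black hole [5].

On the boundary put $E=\sqrt h\cos\alpha$ and $\psi=\arg w$. The boundary curve obeys

$$
\dot\phi=\sqrt h\sin\alpha,\qquad \dot\alpha=\frac{U\cos\alpha}{\sqrt h}-B_\phi,\qquad \dot\psi=\frac{\kappa\cos\alpha}{\sqrt h}.\tag{6}
$$

The first two equations form a Hamiltonian system. Let $\mathcal R$ be the $2\times2$ monodromy matrix of its $L$-periodic orbit at fixed $M$, so that $\det\mathcal R=1$. If $\operatorname{tr}\mathcal R\neq2$, the orbit continues to nearby masses. On this family define

$$
\mathcal I(M)=-2\pi\phi_h+\oint\big(B-\sqrt h\cos\alpha-\alpha\dot\phi\big)ds,
\qquad
\mathcal I'(M)=\frac{\Delta\psi-2\pi}{2\kappa},\tag{7}
$$

where $\Delta\psi=\oint\dot\psi\,ds$. The second formula holds because the orbit makes the integral stationary. The curve closes when $\mathcal I'=0$, and an integration by parts shows that $\mathcal I$ then equals (3). We call a solution *non-degenerate* if $\operatorname{tr}\mathcal R\ne2$ and $\mathcal I''\ne0$.

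We use the background field method in the conformal gauge, which is the limit $\gamma\to\infty$ of the gauges of [1]. Thus $\phi\to\phi+\varphi$ and $g\to e^{2\sigma}g$. To keep the action local, we treat arc length as a boundary field $T=s+\epsilon$, with $\epsilon$ periodic. The last term of (3) becomes

$$
\oint\big[e^\sigma B(\phi+\varphi,T)+p\,(e^\sigma-\dot T)\big]ds ,
$$

with a Lagrange multiplier $p$. Set $p=E-B-B_s\epsilon+\varpi$, $b=B_{\phi\phi}$ and $c=B_{\phi s}=\dot K-b\dot\phi$. The quadratic action is

$$
\begin{aligned}
I^{(2)}={}&-\int\! d^2x\sqrt g\,\big[\nabla\varphi\cdot\nabla\sigma+2U\sigma^2+2U'\sigma\varphi+\tfrac12U''\varphi^2\big]\\
&+\oint\big[\tfrac12E\sigma^2+K\sigma\varphi+\tfrac12b\varphi^2+c\,\epsilon(\varphi-\tfrac12\dot\phi\,\epsilon)+\varpi(\sigma-\dot\epsilon)\big]ds .
\end{aligned}\tag{8}
$$

For $\Psi=(\varphi,\sigma)^T$ it defines the strongly elliptic Robin problem

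$$
H=-\Delta+\mathsf m,\quad \partial_n\Psi=\mathsf S\Psi,\qquad
\mathsf m=\begin{pmatrix}2U'&4U\\U''&2U'\end{pmatrix},\quad
\mathsf S=\begin{pmatrix}B_\phi&E\\b&B_\phi\end{pmatrix}.\tag{9}
$$

The full linearized equations are $(-\Delta+\mathsf m)\Psi=0$ and $\mathcal B_i=0$, where

$$
\begin{aligned}
\mathcal B_1&=\partial_n\varphi-K\varphi-E\sigma-\varpi, &\qquad \mathcal B_3&=\dot\epsilon-\sigma,\\
\mathcal B_2&=\partial_n\sigma-K\sigma-b\varphi-c\epsilon, & \mathcal B_4&=-\dot\varpi-c(\varphi-\dot\phi\,\epsilon).
\end{aligned}\tag{10}
$$

Put $\hat{\mathcal B}_i=e^\rho\mathcal B_i$. Let $P_N$ project on the modes $e^{in\theta}$ with $|n|\le N$, and write $d_N(A)=\det P_NAP_N$.

The disc has three conformal Killing vectors $v_a$. On the boundary they equal $e_a(\theta)\partial_\theta$, where the $e_a$ are an orthonormal basis of the range of $P_1$. They generate zero modes of (8), with $\epsilon=e^\rho e_a$ and $\varpi=0$. We fix these by adding $\frac12\oint(P_1e^{-\rho}\epsilon)^2d\theta$, whose Faddeev-Popov determinant is 1. This adds $-e^{-\rho}P_1e^{-\rho}\epsilon$ to $\hat{\mathcal B}_4$, and that term is included from now on.

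The one-loop correction $\Gamma$ to the action is then defined by

$$
e^{2\Gamma}=\det H\,\det\mathcal C\;\frac{\det\langle v_a,v_b\rangle}{\det'\mathcal M_{gh}} .\tag{11}
$$

Here $\mathcal M_{gh}$ is the ghost operator of the open string [13]. The determinants of $H$ and $\mathcal M_{gh}$ are $\zeta$-regularized with the metric $g$.

The operator $\mathcal C$ is the map $(\epsilon,\varpi)\mapsto(\hat{\mathcal B}_3,\hat{\mathcal B}_4)$ that remains after $\Psi$ is eliminated with the bulk equation and $\mathcal B_1=\mathcal B_2=0$. It is the sum of $\operatorname{diag}(\partial_\theta,-\partial_\theta)$, an off-diagonal multiplication, and an operator of order $-1$. Hence $\det\mathcal C=\lim d_N(\mathcal C)/(N!)^4$ needs no counterterm. If $H$ has a kernel, the product $\det H\det\mathcal C$ is defined by replacing $H$ with $H+\nu$ and letting $\nu\to0$.

We begin with the divergences. Rescale the regulating metric by $e^{2\delta\omega}$, keeping the quadratic action fixed. The heat kernel coefficients [14] and the ghost anomaly [13] give

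$$
\delta\ln\det H=-\frac1{2\pi}\int\!\sqrt g\,\delta\omega\operatorname{tr}\Big(\frac R6-\mathsf m\Big)-\frac1\pi\oint\delta\omega\operatorname{tr}\Big(\frac K6+\mathsf S\Big)ds+\frac1{2\pi}\oint\partial_n\delta\omega\,ds,\tag{12}
$$

$$
\delta\ln\frac{\det'\mathcal M_{gh}}{\det\langle v_a,v_b\rangle}=-\frac{13}{6\pi}\Big(\int\!\sqrt g\,R\,\delta\omega+2\oint K\,\delta\omega\,ds\Big).\tag{13}
$$

These formulas are local. They hold on any compact surface, with the usual measure for the moduli included in (13). They also hold off shell, where the entry $E$ of $\mathsf S$ is replaced by $B+p$ and the traces are unchanged. Taking $\delta\omega$ constant, we obtain the logarithmic divergence

$$
\Gamma_{div}=\ln\Lambda\,\Big\{4\chi+\frac1\pi\int d^2x\sqrt g\;U'-\frac1\pi\oint B_\phi\,ds\Big\},\tag{14}
$$

where $\Lambda$ is the cutoff and $\chi$ is the Euler number. On shell, (4) and the Gauss-Bonnet theorem reduce this to $2\chi\ln\Lambda$.

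We turn to the finite part, for a non-degenerate solution on the disc with $E>0$. Let $\hat H=-\Delta_0+m$ be the operator (9) referred to the flat metric, with $m=e^{2\rho}\mathsf m$ and Robin matrix $S=e^\rho\mathsf S$. The field equations give

$$
\operatorname{tr}m=4\Delta_0\rho,\qquad \operatorname{tr}S=2(1+\partial_r\rho).
$$

Integrate (12) and (13) along the metrics $e^{2\tau\rho}|dz|^2$, $0\le\tau\le1$. With $S_L=\int(\nabla\rho)^2d^2x+2\oint\rho\,d\theta$, Eq. (13) integrates to $-\frac{13}{6\pi}S_L$, while

$$
\ln\frac{\det H}{\det\hat H}=-\Big(\frac1{6\pi}+\frac2\pi\Big)S_L+\frac2\pi\oint\rho\,d\theta+\frac1{2\pi}\oint\partial_r\rho\,d\theta .
$$

The terms in $S_L$ cancel in (11). This is the familiar count $2+24-26=0$ of central charges in dilaton gravity (cf. [3]). We are left with

$$
2\Gamma=\ln\big(\det\hat H\,\det\mathcal C\big)+\frac2\pi\oint\rho\,d\theta+\frac1{2\pi}\oint K\,ds+\text{const}.\tag{15}
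$$

The next step is to reduce $\det\hat H$ to the boundary. We use the regularized determinant $\det_2(1+A)=\prod_j(1+\lambda_j)e^{-\lambda_j}$ of a Hilbert-Schmidt (HS) operator with eigenvalues $\lambda_j$. It is continuous in the HS norm and satisfies [15]

$$
\det{}_2\big[(1+A)(1+A')\big]=\det{}_2(1+A)\,\det{}_2(1+A')\,e^{-\operatorname{tr}AA'} .\tag{16}
$$

On the circle, continuity gives $d_N(1+A)\,e^{-\operatorname{tr}P_NA}\to\det_2(1+A)$. Together with (16), this shows that $d_N$ is multiplicative up to a factor $1+o(1)$ on invertible operators of the form $1+\text{HS}$.

Suppose for now that $m$ is entire in $z$ and $\bar z$, regarded as independent variables. Given $u=\sum u_ne^{in\theta}$, let $Y_0u$ be its harmonic extension. Let $Yu$ be the solution of $(-\Delta_0+m)\Psi=0$ that agrees with $Y_0u$ on $z=0$ and on $\bar z=0$. We call $u$ the Goursat data of this solution, as in Vekua's method [16]. Let $D$ be the Fourier multiplier $|n|+1$, and let $H_0$ be $-\Delta_0$ with the condition $\partial_r\Psi=-\Psi$. We need the formula

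$$
\det\hat H=\det H_0\,\exp\Big(\frac1{2\pi}\int\operatorname{tr}m\,\ln r\,d^2x\Big)\lim_{N\to\infty}(2N)^{-A_0}\,d_N\big[D^{-1}(\partial_r-S)Y\big],\tag{17}
$$

where $A_0=\frac1{2\pi}\int\operatorname{tr}m\,d^2x-\frac1\pi\oint\operatorname{tr}(S+1)\,d\theta$. For radial potentials this is the Gelfand-Yaglom formula of Dunne and Kirsten [17], adapted to the disc. Related reductions appear in [18]. We derive the form that we use.

Let $G$ be the Green function of $H_0$, acting on $L^2(\text{disc})\oplus L^2(\text{circle})$. It is HS, since its singularities are logarithmic. Put $\mathcal V=m\oplus(-S-1)$, and let $H_\lambda$ be the operator obtained by adding $\lambda\mathcal V$ to the quadratic form of $H_0$. Duhamel's formula gives $\partial_\lambda\operatorname{Tr}e^{-tH_\lambda}=-t\operatorname{Tr}\mathcal Ve^{-tH_\lambda}$.

In the Mellin transform of this identity, only the term of order $\lambda^0$ is singular at $t=0$. The remainder gives $\operatorname{tr}\mathcal V(G_\lambda-G)=\partial_\lambda\ln\det_2(1+\lambda G\mathcal V)$, where $G_\lambda$ is the Green function of $H_\lambda$. Integrating for small $\lambda$ and continuing analytically,

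$$
\det\hat H=\det H_0\,\det{}_2(1+G\mathcal V)\,\exp\operatorname{tr}_\zeta G\mathcal V .\tag{18}
$$

The singular part of $G$ is $-\frac1{2\pi}\ln|x-x'|$ in the bulk, and twice this on the boundary. The trace $\operatorname{tr}_\zeta$ replaces $-\ln|x-x'|$ at coincident points by $\gamma_E-\ln2$, as follows from the leading term of the heat kernel. Let $\operatorname{tr}_N$ be the trace with the angular sum cut off at $|n|\le N$. It replaces the same quantity by $\sum_{n=1}^N1/n-\ln r$. Therefore

$$
\operatorname{tr}_\zeta G\mathcal V-\operatorname{tr}_NG\mathcal V=\frac1{2\pi}\int\operatorname{tr}m\,\ln r\,d^2x-A_0\ln2N+o(1).\tag{19}
$$

Now let $\mathcal X$ be the Hilbert space of series $\sum c_{jk}z^j\bar z^k$, with squared norm $\sum(1+\min(j,k))^2|c_{jk}|^2$. By the Cauchy-Schwarz inequality, restriction to any circle $r\le1$ is uniformly bounded from $\mathcal X$ to $L^2$. Multiplication by $z^j\bar z^k$ has norm at most $1+\max(j,k)$, so $m$ acts boundedly. Define

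$$
Jz^j\bar z^k=-\frac{z^{j+1}\bar z^{k+1}}{4(j+1)(k+1)},\qquad
X\Psi=-D^{-1}\big[(\partial_r+1)Jm\Psi+(S+1)\Psi\big]_{r=1}.\tag{20}
$$

Then $-\Delta_0J=1$, and $J$ is HS. The operator $X$ is HS as well. Indeed, $D^{-1}$ is HS, and the matrix elements of $D^{-1}(\partial_r+1)J$ are bounded by $(1+\min(j,k))^{-1}(1+|j-k|)^{-1}$.

The operator $Q=Jm+Y_0X$ satisfies $-\Delta_0Q\Psi=m\Psi$ and $(\partial_r+1)Q\Psi=-(S+1)\Psi$. So the natural map from $\mathcal X$ to $L^2(\text{disc})\oplus L^2(\text{circle})$ intertwines $Q$ with $G\mathcal V$. This map is injective and has dense range. It follows that the Riesz projectors of the two operators at each non-zero eigenvalue have equal rank, and hence $\det_2(1+G\mathcal V)=\det_2(1+Q)$.

The compact operator $Jm$ raises the degree of a series, so it has no non-zero eigenvalue. Thus $1+Jm$ is invertible, $\det_2(1+Jm)=1$, and $Y=(1+Jm)^{-1}Y_0$. Applying (16) to $1+Q=[1+Y_0X(1+Jm)^{-1}](1+Jm)$ gives

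$$
\det{}_2(1+Q)=\det{}_2(1+XY)\,e^{\operatorname{tr}X(Y-Y_0)}=\lim_{N\to\infty}d_N(1+XY)\,e^{-\operatorname{tr}P_NXY_0}.\tag{21}
$$

By (20), $1+XY=D^{-1}(\partial_r-S)Y$.

Finally, $\operatorname{tr}P_NXY_0=\operatorname{tr}_NG\mathcal V$. Both sides involve only the angular averages of $m$ and $S$. The radial Green functions at coincident points are

$$
G_n=\frac1{2|n|}\Big(1+\frac{|n|-1}{|n|+1}\,r^{2|n|}\Big)\quad(n\ne0),\qquad G_0=1-\ln r .
$$

On either side, a term $r^{2j}$ of $m$ contributes

$$
\frac{|n|+2j+3}{4(|n|+1)(j+1)(|n|+j+1)}
$$

to the $n$-th mode, and the mean of $S+1$ enters with the factor $-1/(|n|+1)$. Equations (18), (19) and (21) now prove (17).

It is enough to treat backgrounds for which $m$ is entire. To see this, approximate $\rho_0(y)$ and $w(z)$ by polynomials in the $C^\infty$ topology. Define $\phi_0$ by (5), put $U=\kappa(1+2y\,d\rho_0/dy)$, and choose

$$
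B=K(s)\big(\phi-\phi(s)\big)+\tfrac12b(s)\big(\phi-\phi(s)\big)^2
$$

along the new boundary curve. This gives an exact solution with entire $m$.

The quantities $\mathcal R$ and $\mathcal I''$ are continuous under this approximation. So is $\det\hat H\det\mathcal C$. By (18) and (16) it is a single $\det_2$ for all four fields, multiplied by the exponential of a continuous linear functional of the coefficients. The same observation justifies the limit $\nu\to0$ above.

From here on, $\simeq$ means equality up to a factor $c_N(1+o(1))$, with $c_N$ independent of the background. On shell we have $A_0=-8$. Green's identity gives

$$
\frac1{2\pi}\int\operatorname{tr}m\,\ln r\,d^2x=4\rho(0)-\frac2\pi\oint\rho\,d\theta ,
$$

where $\rho(0)$ is the value at the horizon. Let $\mathbb A$ be the map $(u,\epsilon,\varpi)\mapsto(\hat{\mathcal B}_1,\dots,\hat{\mathcal B}_4)$, with $\Psi=Yu$. Since $\mathcal C$ is a Schur complement of $\mathbb A$, Eqs. (15) and (17) give

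$$
e^{2\Gamma}\simeq\exp\Big(4\rho(0)+\frac1{2\pi}\oint K\,ds\Big)\,d_N(\mathbb A).\tag{22}
$$

We evaluate $d_N(\mathbb A)$ by making $\mathbb A$ triangular. Take the unknowns in $L^2$, except for $\hat\eta$ below, which is in the Sobolev space $H^1$. Take the $\hat{\mathcal B}_i$ in $H^{-1}$ and $\hat t$ below in $H^{-2}$. Each map that we use is then an invertible Fourier multiplier plus an HS operator, so $d_N$ is multiplicative in the sense of $\simeq$.

We also use Hill's formula (see [19]). For a periodic system $\partial_\theta+\mathsf A$ with monodromy $\mathsf M$,

$$
d_N(\partial_\theta+\mathsf A)\simeq e^{\frac12\oint\operatorname{tr}\mathsf A\,d\theta}\det(1-\mathsf M).
$$

Indeed, the logarithms of both sides have the limiting variation $\oint\operatorname{tr}\delta\mathsf A\,[(1-\mathsf M_\theta)^{-1}-\frac12]\,d\theta$, where $\mathsf M_\theta$ is the monodromy based at $\theta$.

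Suppose that $\oint\operatorname{tr}\mathsf A\,d\theta=0$, and add one unknown constant $x_0$, entering as a source, and one linear condition $\ell$. Taking a Schur complement, and using continuity when $1-\mathsf M$ is singular, we get

$$
d_N\simeq\det\frac{\partial\big(\mathbf y(0)-\mathbf y(2\pi),\ \ell\big)}{\partial\big(\mathbf y(0),\ x_0\big)} ,\tag{23}
$$

where $\mathbf y$ runs over all solutions of the system on $[0,2\pi]$.

Consider first the rows of $\mathbb A$. The conformal gauge omits the constraint $\nabla_z\nabla_z\phi=0$, whose linearization is

$$
t=\partial^2\varphi-2\,\partial\rho\,\partial\varphi-2\,\partial\phi\,\partial\sigma .
$$

The equations $\partial\bar\partial\phi=\frac12e^{2\rho}U$ and $\partial\bar\partial\rho=\frac14e^{2\rho}U'$ imply $\bar\partial(\partial^2\phi-2\partial\rho\,\partial\phi)=0$. Hence $t$ is holomorphic when $\Psi=Yu$, and it can be evaluated at $\bar z=0$. There $\partial\phi=0$ and $2\partial\rho=w''/w'$, so

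$$
t(z)=\Big(\partial^2-\frac{w''}{w'}\,\partial\Big)\varphi(z,0).\tag{24}
$$

The same holds for $\bar t$.

On the boundary, the normal-tangential component of $\nabla\nabla\phi$ is $\dot E-K\dot\phi$. Using $\delta E=\partial_n\varphi-E\sigma$ and $\delta K=\partial_n\sigma-K\sigma$, one checks from (10) that its variation is $\dot{\mathcal B}_1-\dot\phi\,\mathcal B_2-\mathcal B_4$. With the gauge-fixing term included, this reads

$$
\hat t\equiv e^{\rho}\partial_\theta\big(e^{-\rho}\hat{\mathcal B}_1\big)-(\partial_\theta\phi)\,\hat{\mathcal B}_2-e^\rho\hat{\mathcal B}_4
=i(z^2t-\bar z^2\bar t\,)+P_1e^{-\rho}\epsilon .\tag{25}
$$

We replace the row $\hat{\mathcal B}_1$ by $\hat t$, and the constant mode of $\hat{\mathcal B}_4$ by $\oint e^{-\rho}\hat{\mathcal B}_1d\theta$. This change is triangular, apart from the block

$$
(\mathbf y,x_0)\mapsto\Big(e^\rho\big[\partial_\theta(e^{-\rho}\mathbf y)-x_0\big],\ \oint e^{-\rho}\mathbf y\,d\theta\Big).
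$$

The first component vanishes for $\mathbf y=e^\rho(\text{const}+x_0\theta)$, so (23) gives a pure number. The change of rows therefore has $d_N\simeq1$.

Consider next the columns. A holomorphic vector field $\xi$ generates a solution with $t=\bar t=0$:

$$
\varphi=\xi\partial\phi+\bar\xi\bar\partial\phi,\qquad \sigma=\tfrac12(\xi'+\bar\xi')+\xi\partial\rho+\bar\xi\bar\partial\rho .\tag{26}
$$

We keep $\varpi$ and trade $(u,\epsilon)$ for the following variables.

(i) The Goursat data $x_n$ of $\varphi$ with $|n|\ge2$, all other data being zero.

(ii) The solutions (26) with $\xi=z(\hat\eta_0+2\sum_{n>0}\hat\eta_nz^n)$, and with $\hat\eta_{-n}$ in $\bar\xi$. On the boundary this vector has normal component $\eta=e^\rho\hat\eta$ and some tangential component $\zeta$. We set $\epsilon=\zeta+\hat\epsilon$, with $\hat\epsilon$ a new variable.

(iii) The variation $\delta M$ of the black hole (5) at fixed $w$. It has $t=\bar t=0$, and its Goursat data are the constants $\varphi=\delta M/2\kappa$, $\sigma=0$.

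(iv) The two zero modes generated by $\xi=a-\bar az^2$.

For (ii) we find $\varphi(z,0)=0$ and $\sigma(z,0)=\frac12(\xi'+\xi w''/w'+\hat\eta_0)$. This is triangular in the modes, with diagonal entries $|n|+1$. For (iv) we use $\phi=\phi_h+\frac12\kappa e^{2\rho(0)}z\bar z+\dots$ to find

$$
\varphi(z,0)=\tfrac12\kappa e^{2\rho(0)}\bar a\,z+O(z^2),
$$

and likewise for $\varphi(0,\bar z)$. The whole change of variables is thus triangular, with

$$
d_N\simeq\frac1{2\kappa}\Big(\frac12\kappa e^{2\rho(0)}\Big)^2\simeq\kappa\,e^{4\rho(0)} .\tag{27}
$$

After both changes, $\mathbb A$ is block lower triangular, with the following diagonal blocks:

$$
x\mapsto(\hat t_n)_{|n|\ge2},\qquad
(\hat\eta,\hat\epsilon,\delta M)\mapsto(\hat{\mathcal B}_2,\hat{\mathcal B}_3,\hat t_0),\qquad
(a,\bar a)\mapsto\hat t_{\pm1},\qquad
\varpi\mapsto\Big(-\partial_\theta\varpi,\,-\!\oint\varpi\,d\theta\Big).
$$

By (24) and (25), the first block is triangular, with diagonal entries $\pm i|n|(|n|-1)$. The third and fourth blocks are independent of the background. Only the second block needs to be calculated.

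For the modes (ii), the boundary values are

$$
\varphi=E\eta+\dot\phi\zeta,\qquad \sigma=K\eta+\dot\zeta,\qquad \delta K=-\ddot\eta+(U'-K^2)\eta+\dot K\zeta .
$$

The component $\zeta$ drops out of (10), and

$$
\mathcal B_2=-\ddot\eta+(U'-K^2-bE)\eta-c\,\hat\epsilon,\qquad \mathcal B_3=\dot{\hat\epsilon}-K\eta ,\tag{28}
$$

plus source terms proportional to $\delta M$. The derivative term of $\hat{\mathcal B}_2$ is $-\partial_\theta(\partial_\theta+\partial_\theta\rho)\hat\eta$. Since $\partial_\theta$ commutes with $P_N$, introducing $\dot\eta$ as an extra unknown changes $d_N$ at most by a sign. The resulting first-order system has $\operatorname{tr}\mathsf A=\partial_\theta\rho$, so (23) applies, with $x_0=\delta M$ and $\ell=\hat t_0$.

The equations $\mathcal B_2=\mathcal B_3=0$ say that the displaced curve, in the black hole of mass $M+\delta M$, has curvature $B_\phi$ and unit speed with respect to $T$. They are therefore the linearization of (6). Passing from $(\hat\eta,\dot\eta,\hat\epsilon)$ to $(\delta\phi,\delta\alpha,\delta\psi)$ is a periodic change of basis, together with a periodic shift proportional to $\delta M$. It leaves the determinant (23) unchanged.

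In the new basis, $\delta\psi=-1$ is a periodic solution, so its column has a single non-zero entry, in the row $\hat t_0$. This solution is the third zero mode. It is generated by $\xi=iz-iw/w'$, which is of type (ii) and differs from the rotation $iz$ by the Killing vector. Hence $e^{-\rho}\epsilon=1$, and the entry is a pure number.

The remaining $3\times3$ minor is $\det(1-\mathcal R)$ times a Schur complement. That complement is the derivative of $\Delta\psi$ with respect to $M$ along the family of periodic orbits, up to sign. By (7), it equals $2\kappa\mathcal I''$. Dividing by (27), we obtain

$$
d_N(\mathbb A)\simeq e^{-4\rho(0)}\,(\operatorname{tr}\mathcal R-2)\,\mathcal I''(M).\tag{29}
$$

The factor $e^{4\rho(0)}$ cancels between (22) and (29). We conclude that, **for every non-degenerate solution on the disc with $\partial_n\phi>0$,**

$$
\boxed{\;\Gamma=\frac12\ln\Big[(\operatorname{tr}\mathcal R-2)\,\mathcal I''(M)\Big]+\frac1{4\pi}\oint K\,ds+\text{const}\;}\tag{30}
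$$

where the constant is independent of $V$, $f$, $q$, $B$, $L$ and the solution. This is our main result. It is an identity for $e^{2\Gamma}$. The phase of $e^{-\Gamma}$ depends on the choice of integration contour, which we do not fix.

Let us comment on this formula. First, $\mathcal I''$ has dimension $(\text{length})^4$, so the logarithm in (30) reproduces the on-shell divergence $2\chi\ln\Lambda$ found from (14). The term $\oint K\,ds=\oint B_\phi\,ds$ is local and can be absorbed into $B$. The rest has the form of a Gaussian integral over the mass, with flat measure and weight $e^{2\pi\phi_h}$, times the semiclassical trace for the system (6). The boundary-particle description of JT gravity [20] thus extends, at one loop, to all potentials. For $B=B(\phi)$ and a constant boundary dilaton, one has simply $\operatorname{tr}\mathcal R-2=4\sinh^2(\Omega L/2)$, with $\Omega^2=U'-K^2-bE$.

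Second, we compare with Eq. (18) of [1]. At $\gamma\to\infty$, its terms $\frac2{c_1}V'+\frac{f'}{2c_1}F_{\mu\nu}^2-\frac1{c_1}\tilde\Delta\Phi$ combine into the density $4\sqrt g\,U'$, by the Maxwell equation and the trace of the metric equation. This is the bulk term of (14). The total derivatives $\tilde\Delta\ln f$ and $\tilde\Delta\ln\Phi$ found there have no counterpart in our scheme. The boundary term of (14), which makes the on-shell divergence topological, does not appear in [1]. Off shell, (14) is absorbed by a common shift of the argument $\phi$ of $U$ and $B$, together with an Euler term.

Third, one may prefer to regulate with another metric $e^{2\omega}g$, for instance with $\tilde g$, for which $\omega=\phi/8c_1^2$. By (12) and (13), this adds to (30) only the local term

$$
\frac1\pi\int\!\sqrt g\,(\nabla\omega)^2+\frac1{2\pi}\Big(\int\!\sqrt g\,R\,\omega+2\oint K\omega\,ds\Big)+\frac1{4\pi}\oint\partial_n\omega\,ds .\tag{31}
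$$

Finally, we consider a Dirichlet wall, $\phi=\phi_b(s)$. Imposed directly, it gives two conditions on $\varphi$ and none on $\sigma$, and the problem for $H$ is not elliptic. We therefore define it as a limit. Take a Dirichlet solution with $E>0$ and curvature $K(s)$, and put

$$
B=K(s)\,(\phi-\phi_b)-\tfrac\lambda2(\phi-\phi_b)^2,\qquad\lambda\to\infty .
$$

The same configuration solves (4) for every $\lambda$. Linearizing $\ddot\phi=U-EB_\phi$, with $E^2=h-\dot\phi^2$, gives

$$
\delta\ddot\phi-\frac{\dot E}{E}\,\delta\dot\phi-\Big(\lambda E+U'-\frac{KU}{E}\Big)\delta\phi=\frac{K}{2E}\,\delta M .\tag{32}
$$

For $\delta M=0$, the Liouville-Green solutions have logarithmic derivatives $\pm\sqrt{\lambda E}+\dot E/4E+O(\lambda^{-1/2})$. Hence

$$
\ln(\operatorname{tr}\mathcal R-2)=\oint\sqrt{\lambda E}\,ds+O(\lambda^{-1/2}).
$$

For $\delta M=1$, the maximum principle shows that the periodic solution is $O(\lambda^{-1})$. Terms in $\mathcal I''$ containing $\delta\dot\phi$ are integrated by parts. It follows that $\mathcal I''=\mathcal I_D''+O(\lambda^{-1})$, where

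$$
\mathcal I_D(M)=-2\pi\phi_h-\oint\Big(E+\dot\phi_b\arctan\frac{\dot\phi_b}{E}\Big)ds,\qquad E=\sqrt{W(\phi_b)-M-\dot\phi_b^2}.
$$

Provided that $\mathcal I_D''\ne0$, Eq. (30) becomes

$$
\begin{aligned}
\Gamma={}&\frac{\sqrt\lambda}{2}\oint\sqrt E\,ds+\frac1{4\pi}\oint K\,ds\\
&+\frac12\ln\Big[\frac{\pi U'(\phi_h)}{2U(\phi_h)^3}+\oint\frac{E^2-\dot\phi_b^2}{4Eh^2}\,ds\Big]+\text{const}+O(\lambda^{-1/2}),
\end{aligned}\tag{33}
$$

where the bracket is $\mathcal I_D''$. The wall produces one power divergence, which is local but not polynomial in $\partial_n\phi$. There is no term in $\ln\lambda$.

The boundary integral in $\mathcal I_D$ is the exponent of the Wheeler-DeWitt functional of mass $M$ [9]. So, once the two local terms are removed, the one-loop path integral equals the saddle-point value of the superposition of these functionals with measure $e^{2\pi\phi_h(M)}dM$. In this scheme the measure has no further prefactor, for any potential and any profile $\phi_b(s)$.

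Two known cases provide checks. For JT gravity, $U=\phi$, with constant $\phi_b$, Eq. (33) without its local terms gives

$$
e^{-\mathcal I_D-\Gamma}\propto\frac{\phi_b^{3/2}\,L}{(L^2+4\pi^2)^{5/4}}\;e^{\phi_b\sqrt{L^2+4\pi^2}} .\tag{34}
$$

This is the saddle-point value of the amplitude $\int dM\sinh(2\pi\sqrt M)\,e^{L\sqrt{\phi_b^2-M}}$ of [10]. At large $L$ it has the Schwarzian prefactor $(\phi_b/L)^{3/2}$ [6]. For the sinh potential, the spectral measure in Eq. (1.5) of [12] reduces to $e^{2\pi\phi_h}dM$, times a factor independent of $M$, when $\phi_h$ and $\phi_b-\phi_h$ are large.

In conclusion, we have obtained the one-loop counterterms of dilaton-Maxwell gravity on a surface with boundary, Eq. (14), and the complete on-shell one-loop action on the disc, Eqs. (30) and (33), for arbitrary potentials and boundary data. The calculation is restricted to the conformal gauge, and the Dirichlet limit is taken after the ultraviolet cutoff has been removed. The finite part for other topologies, for degenerate solutions, and for boundaries on which $\partial_n\phi$ changes sign remains to be calculated.
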